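\documentclass[a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathcal{E}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\CG}{\mathsf{C}_{\mathrm{G}}}
\newcommand{\CP}{\mathsf{C}_{\mathrm{P}}}
\newcommand{\II}{\mathsf{I}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Low-SNR Capacity Expansions and Optimal Inputs of Two Optical Wireless Channels under Average-Intensity Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Gaussian optical intensity channel and the Poisson optical intensity channel with fixed dark current $\lambda>0$, both under an average-intensity constraint $\EE$. The leading terms of their low-SNR capacities are known. We identify the capacity-achieving input of each channel for every sufficiently small $\EE$. Its mass points are asymptotically an arithmetic progression in the Gaussian channel and a geometric progression in the Poisson channel. With $L=\log\frac1\EE$, the Gaussian capacity has an expansion to all orders that begins with $\EE\bigl(\sqrt{L/2}-1/\sqrt{2\pi}\bigr)$. The Poisson capacity begins with $\EE(\log L-\log\log L-\log\lambda-1)$, and we give it explicitly up to $O(\EE\log^2L/L)$. For every $K\ge2$, we also find the asymptotic loss of the best input with $K$ mass points. In particular, on--off keying loses $\EE^{2+o(1)}$ in the Gaussian channel and less than any power of $\EE$ in the Poisson channel.
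\end{abstract}

\section{Introduction}

An optical wireless link with intensity modulation and direct detection has a nonnegative input, and its power budget limits the mean of this input rather than the second moment~\cite{KB}. No closed form is known for the capacity of the resulting channels, and research has followed two lines. The first gives capacity bounds and asymptotics at high or low signal-to-noise ratio (SNR)~\cite{LMW,LM,FH,LSVW,WW,Li,Yang}. The second describes the capacity-achieving input. Under a peak constraint this input has finite support~\cite{Smith,Shamai}, and the growth of the support with the peak was recently determined~\cite{LiHeat,Fan}. Without a peak constraint the known results are qualitative. The optimal input of the Poisson channel has countably infinite support~\cite{CHC,CR}, and in Gaussian noise a subquadratic cost forces unbounded support~\cite{FA}.

This paper joins the two lines at low SNR, when only the average intensity is limited, by $\EE$. Put $L=\log\frac1\EE$. For the Gaussian optical intensity channel, Lapidoth, Moser, and Wigger~\cite{LMW} found that capacity has order $\EE\sqrt L$. Li~\cite{Li} showed that their lower bound is tight, so that capacity is $(1+o(1))\EE\sqrt{L/2}$. Farid and Hranilovic~\cite{FH} obtained lower bounds from equally spaced mass points with geometric probabilities.

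For the Poisson optical intensity channel with fixed dark current $\lambda>0$, Lapidoth, Shapiro, Venkatesan, and Wang~\cite{LSVW} found the order $\EE\log L$, and Li~\cite{Li} proved that capacity is $(1+o(1))\EE\log L$. This term does not show the effect of $\lambda$. Wang and Wornell~\cite{WW} obtained further terms in a different regime, where the dark current is proportional to $\EE$. To our knowledge, the two limits of~\cite{Li} are the sharpest low-SNR asymptotics available for the channels considered here.

We prove that the two capacities satisfy
\begin{align*}
\frac{\CG(\EE)}{\EE}&=\sqrt{\frac L2}-\frac1{\sqrt{2\pi}}+\frac{2+\log(2L)}{4\sqrt{2L}}-\frac{3+\pi^2}{12\sqrt{2\pi}\,L}+\cdots,\\
\frac{\CP(\EE)}{\EE}&=w-(1+o(1))\sqrt{\frac{2w\log w}{L}},\qquad\text{where }\lambda we^{w+1}=L.
\end{align*}
The first series continues to every order. Both formulas come from the capacity-achieving input itself, which we characterize for all small $\EE$. This also gives the asymptotic loss of the best constellation of any fixed size. We construct the input by a fixed-point argument of Poincar\'e--Miranda type. Its optimality is checked through the Kuhn--Tucker conditions~\cite{Smith}, using the identity~\cite{Topsoe} that underlies the duality bounds of~\cite{LMW,LM,Li}. The main observation is that each positive mass point lies close to the maximum a posteriori probability (MAP) threshold that separates it from the preceding point.

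Section~\ref{sec:model} gives the channel models and a family of inputs. Section~\ref{sec:main} states and proves the results, and Section~\ref{sec:concl} concludes. The lemmas are proved in the appendices.

\textbf{Notation:} Logarithms are natural. We write $\II(P)$ for the mutual information under the input law $P$, $\DD(\cdot\|\cdot)$ for relative entropy, and $v^+=\max\{v,0\}$. A standard Gaussian variable $Z$ has density $\phi$, distribution function $\Phi$, and tail $\Q=1-\Phi$. We put $\kappa=\phi(0)=1/\sqrt{2\pi}$ and $\psi(z)=\E(z-Z)^+$. Then
\[
\psi(z)-z=\psi(-z)=\phi(z)-z\Q(z),\qquad \psi(-z)\le \Q(z)/z\quad(z>0).
\]
The relation $f\doteq g$ means $f/g\to1$. Integrals over the Poisson output are sums.

\section{Channel Model}
\label{sec:model}

On input $x$, the Gaussian optical intensity channel produces $Y=x+Z$. The Poisson optical intensity channel produces a Poisson variable $Y$ of mean $\lambda+x$, where $\lambda>0$ is fixed. An input law is \emph{admissible} if $X\ge0$ and $\E X\le\EE$. The capacity $\CC(\EE)$ is the supremum of $\II(P)$ over admissible laws, and it is concave in $\EE$. We write $\CC^{(K)}(\EE)$ for the supremum over admissible laws with at most $K$ mass points. The subscripts G and P indicate the channel.

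To treat both channels together, we index the output law $W_m$ by its mean $m=m_0+x$. We write $\E_m$ for expectation under $W_m$, put $d(m\|m')=\DD(W_m\|W_{m'})$, and use the following table.
\[
\begin{array}{l|cccc}
 & m_0&\theta(m)&\sigma(m)&d(m\|m')\\ \hline
\text{Gaussian}&0&m&1&(m-m')^2/2\\
\text{Poisson}&\lambda&\log m&\sqrt m&m\log(m/m')-m+m'
\end{array}
\]
In both cases,
\begin{equation}\label{eq:llr}
\log\frac{W_m(y)}{W_{m'}(y)}=d(m\|m')+\bigl(\theta(m)-\theta(m')\bigr)(y-m),\qquad
\partial_m\log W_m(y)=\frac{y-m}{\sigma(m)^2}.
\end{equation}

Let $\gamma$ be large. Consider a sequence $(s_k,z_k)_{k\ge1}$ satisfying
\begin{equation}\label{eq:box}
\begin{aligned}
&|s_k-2\gamma|\le3,&&|z_k|\le1&&\text{(Gaussian)},\\
&|s_k-\gamma-1|\le\tfrac12,&&\tfrac14\le\gamma\Q(z_k)\le2&&\text{(Poisson)}.
\end{aligned}
\end{equation}
It defines means $m_k$ and probabilities $p_k$, $k\ge0$, through
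\begin{equation}\label{eq:ladder}
\theta(m_k)=\theta(m_{k-1})+s_k,\qquad
\log\frac{p_{k-1}}{p_k}=d(m_k\|m_{k-1})+s_k\sigma_kz_k,
\end{equation}
where $\sigma_k=\sigma(m_k)$. We call the input with mass $p_k$ at $x_k=m_k-m_0$ a \emph{$\gamma$-ladder}. All estimates for ladders refer to $\gamma\to\infty$ and are uniform in the ladder and in $k$. Their constants may depend on $\lambda$. From~\eqref{eq:box} and~\eqref{eq:ladder},
\begin{equation}\label{eq:sizes}
\begin{aligned}
&\log(p_{k-1}/p_k)=2\gamma^2+O(\gamma)&&\text{(Gaussian)},\\
&\log(p_{k-1}/p_k)\doteq\gamma m_k,\quad m_k\ge\lambda e^{k\gamma},\quad z_k\doteq\sqrt{2\log\gamma}&&\text{(Poisson)}.
\end{aligned}
\end{equation}
Thus the $p_k$ can be normalized, and $\E X\doteq p_1x_1\to0$.

Let $R=\sum_kp_kW_{m_k}$ be the output law and $\pi_k=p_kW_{m_k}/R$ the posterior probability of $x_k$. By~\eqref{eq:llr},
\begin{equation}\label{eq:post}
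\frac{\pi_k(y)}{\pi_{k-1}(y)}=e^{s_k(y-t_k)},\qquad t_k=m_k+z_k\sigma_k .
\end{equation}
So $t_k$ is the MAP threshold between $x_{k-1}$ and $x_k$. In both channels $s_k\ge\gamma$ and $t_{k+1}-t_k\ge\gamma$.

Optimality will be tested with the function
\[
u(m)=\DD(W_m\|R)-\DD(W_{m_0}\|R)-\gamma(m-m_0),\qquad m\ge m_0 .
\]
Since $p_0W_{m_0}\le R\le1$, it is finite and may be differentiated under the integral. Define
\begin{align}
h_k&=-\E_{m_k}\log\pi_k(Y),\qquad a_k=\E_{m_k}\Bigl[\frac{Y-m_k}{\sigma_k^2}\log\pi_k(Y)\Bigr],\nonumber\\
b_k&=d(m_k\|m_{k-1})+s_k\sigma_kz_k-h_k+h_{k-1}-\gamma(m_k-m_{k-1}).\label{eq:bk}
\end{align}
As $W_{m_k}/R=\pi_k/p_k$, we have
\begin{equation}\label{eq:uk}
\DD(W_{m_k}\|R)=\log\frac1{p_k}-h_k,\qquad u'(m_k)=a_k-\gamma,\qquad u(m_k)-u(m_{k-1})=b_k .
\end{equation}
Hence $u$ and $u'$ vanish at $m_1,m_2,\dots$ exactly when
\begin{equation}\label{eq:system}
a_k=\gamma\quad\text{and}\quad b_k=0\qquad\text{for all }k\ge1 .
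\end{equation}

\section{Main Result}
\label{sec:main}

\subsection{Gaussian Optical Intensity Channel}

\begin{theorem}\label{thm:G}
Let $T=\sqrt{2\log(1/\EE)}$.
\begin{enumerate}
\item[(i)] For all sufficiently small $\EE$, the derivative $\gamma=\CG'(\EE)$ exists and the capacity-achieving input is unique. It is the only $\gamma$-ladder that solves~\eqref{eq:system}. For an absolute constant $c$ and all $k\ge1$,
\begin{equation}\label{eq:Ginput}
|x_k-x_{k-1}-2\gamma|+\frac1\gamma\Bigl|\log\frac{p_{k-1}}{p_k}-2\gamma^2\Bigr|\le c\Bigl(\frac c\gamma\Bigr)^{k-1}.
\end{equation}
\item[(ii)] There are polynomials $U_1,U_2,\dots$ such that, for every $N$, as $\EE\to0^+$,
\begin{equation}\label{eq:Gcap}
\frac{\CG(\EE)}{\EE}=\frac T2-\frac1{\sqrt{2\pi}}+\sum_{n=1}^N\frac{U_n(\log T)}{T^n}+o(T^{-N}).
\end{equation}
They are obtained by eliminating $s$ between~\eqref{eq:parL} and~\eqref{eq:parC}. The first two are $U_1(v)=\frac{1+v}2$ and $U_2(v)=-\frac{3+\pi^2}{6\sqrt{2\pi}}$. Moreover, $x_1=T+o(1)$ and $2\gamma=T-\sqrt{2/\pi}+o(1)$.
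\item[(iii)] For every fixed $K\ge2$, as $\EE\to0^+$,
\begin{equation}\label{eq:Ggap}
\CG(\EE)-\CG^{(K)}(\EE)\doteq\frac12\Bigl(\frac\EE T\Bigr)^{K}\exp\Bigl((K-1)\sqrt{\frac2\pi}\,T+\frac{3-K}\pi-1\Bigr).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
By~\eqref{eq:Ginput}, for fixed small $\EE$ both $x_k-2\gamma k$ and $\log p_k+2\gamma^2k$ converge as $k\to\infty$. The tail of the optimal input therefore has the geometric form used in~\cite{FH}, with limiting spacing exactly $2\CG'(\EE)$. The whole input does not have this form, since its first gap exceeds the others by $\sqrt{2/\pi}+o(1)$.
\end{remark}

The three parts are proved in Sections~\ref{sec:G1}, \ref{sec:G2}, and~\ref{sec:G3}.

\subsubsection{Proof of Eq.~\eqref{eq:Ginput}}
\label{sec:G1}

We begin with two lemmas that cover both channels. Let $\Lambda$ be a standard logistic variable, so that $\Pr(\Lambda\le v)=1/(1+e^{-v})$ and $\E\Lambda^2=\pi^2/3$. The function $\Psi(z,\eps)=\E\,\psi(z+\eps\Lambda)$ is smooth on $\mathbb R^2$, and subscripts on it denote partial derivatives. Since $\log(1+e^v)=\E(v+\Lambda)^+$,
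\begin{equation}\label{eq:Psi}
s\Psi(z,1/s)=\E\log\bigl(1+e^{s(z-Z)}\bigr).
\end{equation}

\begin{lemma}\label{lem:est}
Every $\gamma$-ladder satisfies $0\le h_0\le2p_1$ and, for $k\ge1$,
\begin{align*}
h_k&=s_k\Psi(z_k,1/s_k)+O(e^{-\gamma^2/2}),&a_k&=s_k\Psi_z(z_k,1/s_k)+O(e^{-\gamma^2/2})&&\text{(Gaussian)},\\
h_k&=s_k\sigma_k\psi(z_k)+O(\gamma),&a_k&=s_k\Phi(z_k)+O(\gamma/\sigma_k)&&\text{(Poisson)}.
\end{align*}
Each $h_k$ and $a_k$ is continuous under coordinatewise convergence of $(s_i,z_i)_{i\ge1}$.
\end{lemma}
\begin{proof}See Appendix~\ref{app:est}.\end{proof}

\begin{lemma}\label{lem:opt}
For either channel and all sufficiently small $\EE$, the derivative $\gamma=\CC'(\EE)$ exists, and $\gamma\to\infty$ as $\EE\to0^+$. Exactly one $\gamma$-ladder solves~\eqref{eq:system}. It has mean $\EE$, it is the unique capacity-achieving input, and
\begin{equation}\label{eq:cap}
\CC(\EE)=\gamma\EE+\DD(W_{m_0}\|R).
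\end{equation}
Every admissible law $P'$, with mean $\EE'$ and output law $R'$, satisfies
\begin{equation}\label{eq:loss}
\CC(\EE)-\II(P')=\DD(R'\|R)+\int|u(m_0+x)|\dd P'(x)+\gamma(\EE-\EE').
\end{equation}
If $|u(m)|\le\eta<1$, then $|m-m_k|\le c_0\sigma_k\sqrt\eta$ for some $k\ge0$, where $c_0=\max\{2,1/\sigma_0\}$.
\end{lemma}
\begin{proof}See Appendix~\ref{app:opt}.\end{proof}

The next lemma compares a Gaussian ladder with the equally spaced one.

\begin{lemma}\label{lem:lip}
For a Gaussian $\gamma$-ladder, put
\[
\Delta_k=|s_k-2\gamma|+\gamma|z_k|,\qquad
\xi_k=e^{-\gamma^2k}+\sum_{n\ge1}e^{-\gamma^2n}\max_{i\ge1,\ |i-k|\le n}\Delta_i .
\]
There is a number $\bar\rho$, depending only on $\gamma$, such that for all $k\ge1$,
\[
|h_k-s_k\Psi(z_k,1/s_k)-\bar\rho|+|a_k-s_k\Psi_z(z_k,1/s_k)|\le\xi_k .
\]
\end{lemma}
\begin{proof}See Appendix~\ref{app:lip}.\end{proof}

Now take the optimal ladder of Lemma~\ref{lem:opt}. By symmetry $\Psi_z(0,\eps)=\frac12$. Also, $\Psi_{zz}=\E\,\phi(z+\eps\Lambda)$ is bounded away from zero for $|z|,|\eps|\le1$. So $a_k=\gamma$ and Lemma~\ref{lem:lip} give
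\begin{equation}\label{eq:zk}
\gamma|z_k|=O(|s_k-2\gamma|+\xi_k).
\end{equation}
The equation $b_k=0$ reads
\begin{equation}\label{eq:Gb}
\tfrac12s_k(s_k-2\gamma)=h_k-h_{k-1}-s_kz_k .
\end{equation}
For $|z|\le1$, the partial derivatives of~\eqref{eq:Psi} in $s$ and $z$ are bounded by $2$ and $s$. By Lemma~\ref{lem:lip}, for $k\ge2$ the right side of~\eqref{eq:Gb} is therefore $O(\Delta_k+\Delta_{k-1}+\xi_k+\xi_{k-1})$. We combine this with~\eqref{eq:zk} and move the term $O(\Delta_k/\gamma)$ to the left. For an absolute constant $c_1\ge1$, we get
\begin{equation}\label{eq:rec}
\Delta_1\le c_1,\qquad \Delta_k\le\frac{c_1}\gamma\Delta_{k-1}+c_1(\xi_k+\xi_{k-1})\quad(k\ge2).
\end{equation}

Let $\varrho=2c_1/\gamma$. For $\tau>0$, put $g_k=\varrho^{k-1}+\tau$ and $M=\sup_k\Delta_k/g_k$, which is finite by~\eqref{eq:box}. Since $g_i\le\varrho^{-|i-k|}g_k$, we have
\[
\frac{c_1}{\gamma}\Delta_{k-1}\le\frac M2g_k,\qquad c_1(\xi_k+\xi_{k-1})\le\frac{M+1}4g_k
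\]
for large $\gamma$, independently of $\tau$. Thus $M\le\max\{c_1,(3M+1)/4\}$, so $M\le c_1$. Letting $\tau\to0$ yields
\begin{equation}\label{eq:decay}
\Delta_k\le c_1(2c_1/\gamma)^{k-1}.
\end{equation}
Finally, $x_k-x_{k-1}=s_k$ and $\log(p_{k-1}/p_k)=s_k^2/2+s_kz_k=2\gamma^2+O(\gamma\Delta_k)$. This proves~\eqref{eq:Ginput}.

\subsubsection{Proof of Eq.~\eqref{eq:Gcap}}
\label{sec:G2}

Write $s=s_1=x_1$ and $\eps=1/s$. Let $\simeq$ denote equality up to an additive $O(e^{-\gamma^2/3})$. By Lemma~\ref{lem:est}, the equations $a_1=\gamma$ and $b_1=0$ become
\begin{equation}\label{eq:first}
\gamma=s\Psi_z(z_1,\eps)+O(e^{-\gamma^2/2}),\qquad \gamma=\frac s2+z_1-\Psi(z_1,\eps)+O(e^{-\gamma^2/2}).
\end{equation}
Hence $F(z_1,\eps)=O(e^{-\gamma^2/2})$, where
\[
F(z,\eps)=\Psi_z(z,\eps)-\tfrac12-\eps\bigl(z-\Psi(z,\eps)\bigr).
\]
As $F(0,0)=0$ and $F_z(0,0)=\kappa$, the equation $F=0$ has a unique smooth solution $z=\zeta(\eps)$ near the origin. By~\eqref{eq:decay}, $z_1\to0$, so $z_1=\zeta(\eps)+O(e^{-\gamma^2/2})$. By~\eqref{eq:sizes}, $\EE=s(p_1/p_0)(1+O(e^{-\gamma^2}))$. Therefore
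\begin{equation}\label{eq:parL}
L\simeq\frac{s^2}2+s\zeta(\eps)-\log s .
\end{equation}

Next we evaluate $\DD(W_0\|R)=\log(1/p_0)-h_0$. Dropping the terms $j\ge2$ from $h_0=\E_0\log\sum_j\pi_j/\pi_0$ changes it by at most $\sum_{j\ge2}p_j/p_0$. Changing measure from $W_0$ to $W_s$ then gives
\[
\DD(W_0\|R)=\frac{p_1}{p_0}\Bigl(\E f\bigl(s(Z-z_1)\bigr)+O(e^{-\gamma^2})\Bigr),\qquad f(v)=1-e^{-v}\log(1+e^v).
\]
We have $f(v)=\int_0^\infty e^{-t}(1+e^{t-v})^{-1}\dd t$. So $f$ is the distribution function of $\Lambda+\Xi$, where $\Xi$ is an independent exponential variable of mean one. With~\eqref{eq:cap} and~\eqref{eq:first}, we obtain
\begin{equation}\label{eq:parC}
\frac{\CG(\EE)}\EE\simeq\frac s2+\zeta(\eps)-\Psi(\zeta(\eps),\eps)+\eps\,\E\,\Q\bigl(\zeta(\eps)+\eps(\Lambda+\Xi)\bigr).
\end{equation}

To eliminate $s$, note that $s\doteq T$ by~\eqref{eq:parL}, and that $\chi(\eps)=\zeta(\eps)/\eps$ is smooth. Put $s=T(1+\delta)$, $\tau=1/T$, and $\nu=\tau^2\log T$. Then~\eqref{eq:parL} becomes
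\[
(1+\delta)^2+2\tau^2\chi\Bigl(\frac\tau{1+\delta}\Bigr)-2\tau^2\log(1+\delta)-2\nu\simeq1 .
\]
By the implicit function theorem, $\delta$ is a smooth function of $(\tau,\nu)$ near $(0,0)$, up to an error smaller than every power of $\tau$. By~\eqref{eq:parC}, the same holds for $\CG(\EE)/(\EE T)$. Taylor's theorem in $(\tau,\nu)$ gives an expansion of the form~\eqref{eq:Gcap} to every order.

For the first coefficients we use
\[
\Psi=\kappa+\frac z2+\frac{\kappa z^2}2+\frac{\kappa\pi^2\eps^2}6+O(z^4+\eps^4),\qquad
\Psi_z=\frac12+\kappa z+O(|z|^3+|\eps|^3).
\]
These give $\zeta(\eps)=-\eps-\eps^2/(2\kappa)+O(\eps^3)$. Hence the expectation in~\eqref{eq:parC} is $\frac12+O(\eps^2)$, and
\begin{align}
\gamma&=\frac s2-\kappa-\frac\eps2+O(\eps^2),\label{eq:gs}\\
\frac{\CG(\EE)}\EE&=\frac s2-\kappa-\Bigl(\frac1{4\kappa}+\frac{\kappa(3+\pi^2)}6\Bigr)\eps^2+O(\eps^3),\label{eq:Cs}\\
L&=\frac{s^2}2-\log s-1-\frac\eps{2\kappa}+O(\eps^2).\label{eq:Ls}
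\end{align}
Inverting~\eqref{eq:Ls}, we find
\[
s=T+\frac{1+\log T}T+\frac1{2\kappa T^2}+O\Bigl(\frac{\log^2T}{T^3}\Bigr).
\]
Substitution into~\eqref{eq:gs} and~\eqref{eq:Cs} completes the proof of part~(ii).

\subsubsection{Proof of Eq.~\eqref{eq:Ggap}}
\label{sec:G3}

The loss of a finite constellation is determined by the first mass point that it must omit.

\begin{lemma}\label{lem:gap}
For either channel and every fixed $K\ge2$, the optimal ladder satisfies
\[
\CC(\EE)-\CC^{(K)}(\EE)\doteq p_K\Q(z_K).
\]
This remains true if one of the $K$ mass points is required to be at zero.
\end{lemma}
\begin{proof}See Appendix~\ref{app:gap}.\end{proof}

By~\eqref{eq:decay}, $\Q(z_K)\to\frac12$, so it remains to find $p_K$. Lemma~\ref{lem:est} and~\eqref{eq:decay} give $h_k=\kappa s_k+s_kz_k/2+o(1)$. Here $s_1=2\gamma+2\kappa+o(1)$ and $s_1z_1\to-1$, while $\Delta_2=O(1/\gamma)$. As $2\kappa^2=1/\pi$,
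\[
h_1=2\kappa\gamma+\frac1\pi-\frac12+o(1),\qquad h_2=2\kappa\gamma+o(1).
\]
By~\eqref{eq:Gb}, $\gamma(s_2-2\gamma)\to\frac12-\frac1\pi$. Together with~\eqref{eq:Ginput}, this gives
\[
\log\frac{p_1}{p_2}=2\gamma^2+1-\frac2\pi+o(1),\qquad\log\frac{p_{k-1}}{p_k}=2\gamma^2+o(1)\quad(k\ge3).
\]
Squaring~\eqref{eq:gs} and using~\eqref{eq:Ls}, we get $2\gamma^2=L+\log T-2\kappa T+\frac1\pi+o(1)$. Since $p_1\doteq\EE/T$,
\[
p_K\doteq\frac\EE T\,e^{2/\pi-1}\Bigl(\frac\EE T\,e^{2\kappa T-1/\pi}\Bigr)^{K-1}.
\]
This proves~\eqref{eq:Ggap}.

\subsection{Poisson Optical Intensity Channel}

\begin{theorem}\label{thm:P}
Fix $\lambda>0$, and let $w>0$ solve $\lambda we^{w+1}=L$, where $L=\log(1/\EE)$.
\begin{enumerate}
\item[(i)] For all sufficiently small $\EE$, the derivative $\gamma=\CP'(\EE)$ exists and the capacity-achieving input is unique. It is the only $\gamma$-ladder that solves~\eqref{eq:system}. Let $r>1$ solve $\frac{r\log r}{r-1}=1+\gamma$. As $\EE\to0^+$, uniformly in $k\ge1$,
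\begin{equation}\label{eq:Pinput}
\frac{\lambda+x_k}{\lambda+x_{k-1}}=r\Bigl(1+O\Bigl(\frac{\gamma^2}{\sqrt{x_k}}\Bigr)\Bigr),\qquad
\log\frac1{p_k}-\gamma x_k\doteq\gamma\sqrt{2x_k\log\gamma}.
\end{equation}
\item[(ii)] As $\EE\to0^+$,
\begin{equation}\label{eq:Pcap}
\frac{\CP(\EE)}\EE=w-(w+1)\,\phi\Bigl(\Q^{-1}\Bigl(\frac1{w+1}\Bigr)\Bigr)\sqrt{\frac wL}+O\Bigl(\frac{w^2}L\Bigr).
\end{equation}
In particular, $\CP(\EE)/\EE=\log L-\log\log L-\log\lambda-1+o(1)$. Moreover, $\gamma=w+o(1)$ and $r\doteq L/(\lambda\log L)$.
\item[(iii)] For every fixed $K\ge2$, as $\EE\to0^+$, we have $\CP(\EE)-\CP^{(K)}(\EE)\doteq p_K/\gamma$ and
\begin{equation}\label{eq:Pgap}
\log\frac1{\CP(\EE)-\CP^{(K)}(\EE)}\doteq L\Bigl(\frac L{\lambda\log L}\Bigr)^{K-1}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Take $K=2$. The proof of Lemma~\ref{lem:gap} uses an on--off input of mean exactly $\EE$. So a maximization over a single variable, the pulse amplitude, gives $\CP(\EE)$ with an error smaller than every power of $\EE$.
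\end{remark}

We again proceed in three steps, working with the optimal ladder of Lemma~\ref{lem:opt}.

\subsubsection{Proof of Eq.~\eqref{eq:Pinput}}

For every Poisson ladder, \eqref{eq:bk} and Lemma~\ref{lem:est} give
\begin{equation}\label{eq:Pb}
\frac{b_k}{m_k-m_{k-1}}=\frac{s_k}{1-e^{-s_k}}-1-\gamma+O\Bigl(\frac{\gamma^2}{\sigma_k}\Bigr).
\end{equation}
The function $s/(1-e^{-s})$ has derivative at least $\frac12$ for $s>0$, and it equals $1+\gamma$ at $s=\log r$. So $b_k=0$ implies $s_k=\log r+O(\gamma^2/\sigma_k)$. As $\sigma_k^2\doteq x_k$, this is the first relation in~\eqref{eq:Pinput}.

By~\eqref{eq:uk} and $u(m_k)=0$, we have $\log(1/p_k)-\gamma x_k=h_k+\DD(W_\lambda\|R)$. Here
\begin{equation}\label{eq:D0}
0\le\DD(W_\lambda\|R)\le\log(1/p_0)=O(p_1),
\end{equation}
and $h_k\doteq\gamma\sigma_k\sqrt{2\log\gamma}$ by Lemma~\ref{lem:est} and~\eqref{eq:sizes}. The second relation follows.

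\subsubsection{Proof of Eq.~\eqref{eq:Pcap}}

We drop the index from $s_1,z_1,m_1,\sigma_1$. Thus $m=\sigma^2=\lambda e^s$ and $d(m\|\lambda)=m(s-1)+\lambda$. By~\eqref{eq:box}, $s\psi(-z)\le s\Q(z)/z=O(1)$. Lemma~\ref{lem:est} turns $b_1=0$, and then $a_1=\gamma$, into
\begin{equation}\label{eq:P1}
\gamma=s-1-\frac{s\psi(-z)}\sigma+O\Bigl(\frac\gamma m\Bigr),\qquad s\Q(z)=1+O\Bigl(\frac\gamma\sigma\Bigr).
\end{equation}
Since $\EE\doteq p_1m$, \eqref{eq:ladder} gives
\[
L=m(s-1)+s\sigma z+O(\gamma).
\]
The increasing convex function $v\mapsto\lambda ve^{v+1}$, $v>0$, equals $L$ at $w$. At $s-1$ it has value $m(s-1)$ and derivative $ms$. Hence $\delta=w-(s-1)$ lies in $(0,2z/\sigma]$. The derivative changes by a factor $1+O(\delta)$ between the two points, so $\delta=z/\sigma+O(z^2/m)$. By~\eqref{eq:cap}, \eqref{eq:D0}, and~\eqref{eq:P1},
\begin{equation}\label{eq:P2}
\frac{\CP(\EE)}\EE=\gamma+O\Bigl(\frac1m\Bigr)=w-\frac{z+(w+1)\psi(-z)}\sigma+O\Bigl(\frac\gamma m\Bigr).
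\end{equation}

Let $z_*=\Q^{-1}(1/(w+1))$. Both $z$ and $z_*$ lie in the interval prescribed by~\eqref{eq:box}, which has length $O(1)$. The function $v\mapsto v+(w+1)\psi(-v)$ has derivative $1-(w+1)\Q(v)$. This derivative is monotone, vanishes at $z_*$, and is $O(\gamma/\sigma)$ at $z$ by~\eqref{eq:P1}. Therefore
\[
z+(w+1)\psi(-z)=z_*+(w+1)\psi(-z_*)+O(\gamma/\sigma)=(w+1)\phi(z_*)+O(\gamma/\sigma).
\]
Also $L/w=me^\delta$, so $1/\sigma=\sqrt{w/L}\,(1+O(z/\sigma))$. We substitute these into~\eqref{eq:P2}. Since $z^2=O(\gamma)$ and $\gamma/m\doteq w^2/L$, we obtain~\eqref{eq:Pcap}.

The remaining claims of part~(ii) follow from~\eqref{eq:P2} and from
\[
(w+1)\phi(z_*)\doteq\sqrt{2\log w},\qquad w=\log L-\log w-\log\lambda-1,\qquad r\doteq e^{\gamma+1}\doteq\frac L{\lambda w}.
\]

\subsubsection{Proof of Eq.~\eqref{eq:Pgap}}

By~\eqref{eq:Pb}, $s_K=\gamma+1+o(1)$. So $a_K=\gamma$ and Lemma~\ref{lem:est} give $\Q(z_K)\doteq1/\gamma$. By Lemma~\ref{lem:gap}, the loss is asymptotic to $p_K/\gamma$. By~\eqref{eq:Pinput} and part~(ii),
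\[
\log\frac\gamma{p_K}\doteq\gamma x_K\doteq\gamma\lambda r^K\doteq L\Bigl(\frac L{\lambda\log L}\Bigr)^{K-1}.
\]
This proves~\eqref{eq:Pgap}.

\section{Conclusion}
\label{sec:concl}

For both channels, we characterized the capacity-achieving input at every sufficiently small average intensity. From it we derived the higher-order terms of capacity and the loss of constellations of any fixed size. Our constants are crude, and the proofs do not give a useful numerical range for $\EE$. We do not know whether the limiting spacing $2\CG'(\EE)$ and the limiting ratio $r$ persist at every SNR.

\appendix

\section{Proof of Lemma~\ref{lem:est}}
\label{app:est}

We repeatedly use $\E_{m_k}[\pi_j/\pi_k]=p_j/p_k$. It gives $0\le h_0\le\E_{m_0}[1/\pi_0-1]=\sum_{j\ge1}p_j/p_0\le2p_1$.

Fix $k\ge1$. For $j\notin\{k-1,k\}$, put $q_j=\pi_j/(\pi_{k-1}+\pi_k)$. By~\eqref{eq:post},
\begin{equation}\label{eq:split}
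-\log\pi_k(y)=\log\bigl(1+e^{s_k(t_k-y)}\bigr)+\rho_k(y),\qquad\rho_k=\log\Bigl(1+\sum_jq_j\Bigr).
\end{equation}
We have
\begin{equation}\label{eq:qj}
q_jW_{m_k}\le\frac{p_j}{p_k}W_{m_j}\quad(j>k),\qquad
q_jW_{m_k}\le\frac{p_j}{p_{k-1}}\frac{W_{m_j}W_{m_k}}{W_{m_{k-1}}}\quad(j<k-1).
\end{equation}
Direct calculation in either channel gives
\begin{equation}\label{eq:triple}
\int\frac{W_{m_j}W_{m_k}}{W_{m_{k-1}}}=\exp\Bigl(-\frac{(m_{k-1}-m_j)(m_k-m_{k-1})}{\sigma_{k-1}^2}\Bigr).
\end{equation}
Also $\rho_k^2\le\sum_jq_j$, because $\log(1+v)\le\sqrt v$.

\emph{Gaussian channel.} Write $Y=m_k+Z$, and let $n$ be the distance from $j$ to $\{k-1,k\}$. The exponent in~\eqref{eq:triple} is $-4\gamma^2n+O(\gamma n)$. By~\eqref{eq:sizes}, each right side in~\eqref{eq:qj} is thus $e^{-2\gamma^2n+O(\gamma n)}$ times a unit-variance Gaussian density centered within $O(\gamma n)$ of $m_k$. Hence
\begin{equation}\label{eq:qG}
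\E\bigl[(1+|Z|)^2q_j\bigr]\le e^{-2\gamma^2n+O(\gamma n)},
\end{equation}
and so $\E\rho_k^2\le e^{-\gamma^2}$. By~\eqref{eq:Psi}, \eqref{eq:split}, and Gaussian integration by parts,
\begin{equation}\label{eq:exact}
h_k=s_k\Psi(z_k,1/s_k)+\E\rho_k,\qquad a_k=s_k\Psi_z(z_k,1/s_k)-\E[Z\rho_k].
\end{equation}
The Cauchy--Schwarz inequality gives the stated estimates.

\emph{Poisson channel.} For $j<k-1$, we have $p_j/p_{k-1}\le e^{2\gamma m_{k-1}}$, and~\eqref{eq:triple} is at most $e^{-m_k/2}$. Therefore
\[
\E_{m_k}\rho_k^2\le\sum_{j>k}\frac{p_j}{p_k}+ke^{-m_k/3}=o(1).
\]
By~\eqref{eq:split}, $-\log\pi_k(Y)$ differs from $s_k(t_k-Y)^+$ by a variable with bounded second moment. Using $\E_m[(Y-m)g(Y)]=m\E_m[g(Y+1)-g(Y)]$, we obtain
\[
h_k=s_k\E_{m_k}(t_k-Y)^++O(1),\qquad a_k=s_k\E_{m_k}\min\{1,(t_k-Y)^+\}+O(1/\sigma_k).
\]
We now use the nonuniform Berry--Esseen theorem~\cite[Ch.~V]{Petrov}. It says that the distribution function of a standardized sum of $n$ i.i.d.\ variables differs from $\Phi(z)$ by at most $A\mu_3n^{-1/2}(1+|z|)^{-3}$. Here $A$ is an absolute constant and $\mu_3$ is the standardized third absolute moment. A Poisson variable of mean $m\ge1$ is a sum of $\lceil m\rceil$ i.i.d.\ Poisson variables with mean in $[\frac12,1]$, so
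\begin{equation}\label{eq:BE}
W_m\bigl(Y\le m+z\sqrt m\bigr)=\Phi(z)+O\bigl(m^{-1/2}(1+|z|)^{-3}\bigr).
\end{equation}
Integrating~\eqref{eq:BE} up to $z_k$ gives $\E_{m_k}(t_k-Y)^+=\sigma_k\psi(z_k)+O(1)$. The expectation in $a_k$ lies between the probabilities of $\{Y\le t_k-1\}$ and $\{Y\le t_k\}$, and both are $\Phi(z_k)+O(1/\sigma_k)$.

\emph{Continuity.} Truncate the sum in $-\log\pi_k=\log\sum_j\pi_j/\pi_k$ at $j=J\ge k$. The resulting versions of $h_k$ and $a_k$ depend on finitely many coordinates and are continuous by dominated convergence. The truncation error has second moment at most $\sum_{j>J}p_j/p_k$ under $W_{m_k}$. By~\eqref{eq:sizes}, this tends to zero as $J\to\infty$, uniformly over all ladders with large $\gamma$. \qed

\section{Proof of Lemma~\ref{lem:opt}}
\label{app:opt}

In Steps 1--3, $\gamma\ge\gamma_0$ is a free parameter, where $\gamma_0$ is a sufficiently large constant.

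\medskip\noindent\emph{Step 1: a solution of~\eqref{eq:system} exists.}
For a Gaussian ladder, Lemma~\ref{lem:est} gives
\[
\frac{a_k-\gamma}\gamma=2\Phi(z_k)-1+o(1),\qquad
\frac{b_k}{s_k}=\frac{s_k-2\gamma}2-\psi(-z_k)+\psi(z_{k-1})+o(1).
\]
The term $\psi(z_{k-1})$ is absent for $k=1$, and $0<\psi<1.09$ on $[-1,1]$. For a Poisson ladder, Lemma~\ref{lem:est} and~\eqref{eq:Pb} give
\[
a_k-\gamma=s_k-\gamma-\gamma\Q(z_k)+o(1),\qquad\frac{b_k}{m_k-m_{k-1}}=s_k-\gamma-1+o(1).
\]
So in both channels, $a_k-\gamma$ is negative when $z_k$ is at the lower end of its interval in~\eqref{eq:box}, and positive when it is at the upper end. The same holds for $b_k$ and $s_k$, whatever the other coordinates are.

Map each pair $(s_k,z_k)$ to $(s_k-b_k,\,z_k-a_k+\gamma)$, and clip each coordinate to its interval. By Lemma~\ref{lem:est}, this is a continuous self-map of a product of compact intervals. It has a fixed point by the Schauder--Tychonoff theorem. If $b_k>0$ at the fixed point, then $s_k$ is at its lower end, where $b_k<0$, a contradiction. The cases $b_k<0$ and $a_k\ne\gamma$ are excluded in the same way.

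\medskip\noindent\emph{Step 2: for any solution, $u\le0$ near the mass points.}
Let $\hat m(y)=\sum_jm_j\pi_j(y)$. Let $\nabla$ be the derivative in the Gaussian case and the forward difference in the Poisson case, so that $\partial_m\E_mg=\E_m\nabla g$. Direct calculation gives the empirical Bayes formula $\nabla\log(R/W_{m_0})=\theta(\hat m)-\theta(m_0)$ of Tweedie and Robbins~\cite{Robbins}. Since $\DD(W_m\|R)=d(m\|m_0)-\E_m\log(R/W_{m_0})$,
\[
u'(m)=\theta(m)-\E_m\theta(\hat m(Y))-\gamma,\qquad u''(m)=\theta'(m)-\E_m\nabla(\theta\circ\hat m)(Y).
\]
With $V(y)=\operatorname{Var}(X\mid Y=y)$, the function $\nabla(\theta\circ\hat m)$ equals $V$ in the Gaussian case and $\log(1+V/\hat m^2)$ in the Poisson case. It is thus nonnegative.

Put $\beta=6$ for the Gaussian channel and $\beta=\log\gamma$ for the Poisson channel. Define the windows
\[
B_0=[m_0,m_0+1],\qquad B_k=[m_k-\beta\sigma_k,\,m_k+\beta\sigma_k]\quad(k\ge1).
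\]
Since $\hat m\ge m_0$, we have $u'\le-1$ on $B_0$. We claim that $u''\le-\sigma_k^{-2}$ on $B_k$ for $k\ge1$.

In the Gaussian case, let $|y-t_k|\le1/s_k$. By~\eqref{eq:post}, the posterior probabilities at least halve with each step away from $\{k-1,k\}$. So $\pi_{k-1}+\pi_k\ge\frac12$, while $\pi_k/\pi_{k-1}\in[1/e,e]$. Hence $V\ge s_k^2\pi_{k-1}\pi_k\ge s_k^2/25$. For $m\in B_k$, it follows that $u''(m)\le1-2s_k\phi(8)/25\le-1$.

In either channel, for $y\ge t_k$ we have $\pi_{k-1}\le\pi_k$, and $\pi_{j-1}\le\pi_j/2$ for $j<k$. Thus
\begin{equation}\label{eq:third}
\sum_{j\ge k}\pi_j(y)\ge\tfrac13\qquad(y\ge t_k).
\end{equation}
In the Poisson case, let $n=\lceil t_k\rceil$. By~\eqref{eq:third}, $\hat m(n)\ge m_k/3$. For $y\le t_k-2$ and $j\ge k$,
\[
\frac{m_j\pi_j(y)}{m_{k-1}\pi_{k-1}(y)}=\prod_{i=k}^je^{s_i(y+1-t_i)}\le e^{-\gamma(j-k+1)},
\]
so $\hat m(n-3)\le2m_{k-1}$. The values of $\nabla\log\hat m$ at $y=n-3,n-2,n-1$ therefore sum to at least $s_k-\log6\ge1$. For these $y$ and for $m\in B_k$, we have $d(y\|m)\le(y-m)^2/m\le5\beta^2$. Stirling's bound $y!\le e\sqrt y\,(y/e)^y$ gives $W_m(y)\ge e^{-5\beta^2}/(3\sigma_k)$. Since $\sigma_k^2\ge\lambda e^\gamma$,
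\[
u''(m)\le\frac2{\sigma_k^2}-\frac{e^{-5\beta^2}}{3\sigma_k}\le-\frac1{\sigma_k^2}.
\]
This proves the claim. By~\eqref{eq:uk} and~\eqref{eq:system},
\begin{equation}\label{eq:window}
u(m)\le-(m-m_0)\ \text{ on }B_0,\qquad u(m)\le-\frac{(m-m_k)^2}{2\sigma_k^2}\ \text{ on }B_k\quad(k\ge1).
\end{equation}

\medskip\noindent\emph{Step 3: $u\le-1$ between the windows.}
From $R\ge p_{k-1}W_{m_{k-1}}$, \eqref{eq:uk}, and $u(m_{k-1})=0$, we get
\[
u(m)\le v_k(m):=h_{k-1}+d(m\|m_{k-1})-\gamma(m-m_{k-1}).
\]
The function $v_k$ is convex. It suffices to show that $v_k\le-1$ at the right end of $B_{k-1}$ and at the left end of $B_k$. At the right end of $B_0$, we have $v_1(m_0+1)=O(1)-\gamma$.

In the Gaussian case $h_{k-1}\le2.2\gamma$, so
\[
v_k(m_{k-1}+6)\le2.2\gamma+18-6\gamma,\qquad v_k(m_k-6)\le2.2\gamma-\tfrac32(2\gamma-9).
\]
Both bounds are below $-1$ for large $\gamma$.

In the Poisson case, for $k\ge2$,
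\[
v_k(m_{k-1}+\beta\sigma_{k-1})\le O\bigl(\gamma\sigma_{k-1}\sqrt{\log\gamma}\bigr)+\beta^2-\gamma\beta\sigma_{k-1}\le-1 .
\]
For $k\ge1$, the equation $b_k=0$ gives
\[
v_k(m_k)=h_k-s_k\sigma_kz_k=s_k\sigma_k\psi(-z_k)+O(\gamma)=O(\sigma_k).
\]
On $B_k$ we have $v_k'(m)=\log(m/m_{k-1})-\gamma\ge\frac13$. Hence $v_k(m_k-\beta\sigma_k)\le O(\sigma_k)-\beta\sigma_k/3\le-1$.

We have shown that $u\le0$ on $[m_0,\infty)$. This step and~\eqref{eq:window} also prove the last assertion of the lemma.

\medskip\noindent\emph{Step 4: optimality and the range of $\EE$.}
Let $P_\gamma$ be a solution of~\eqref{eq:system}, and let $\EE(\gamma)$ be its mean. Take any input law $P'$ with finite mean $\EE'$ and output law $R'$. The identity $\int\DD(W_{m_0+x}\|R)\dd P'(x)=\II(P')+\DD(R'\|R)$ of~\cite{Topsoe} has a finite left side, because $u\le0$. It gives
\begin{equation}\label{eq:lagr}
\II(P')-\gamma\EE'=\DD(W_{m_0}\|R)-\int|u(m_0+x)|\dd P'(x)-\DD(R'\|R).
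\end{equation}
The last two terms vanish for $P'=P_\gamma$. The output law determines the input law, through its characteristic function in the Gaussian case and its generating function in the Poisson case. So $P_\gamma$ is the unique maximizer of~\eqref{eq:lagr}. In particular, it is the only solution of~\eqref{eq:system} and the unique capacity-achieving input for $\EE=\EE(\gamma)$. Equations~\eqref{eq:cap} and~\eqref{eq:loss} follow.

If $\gamma_n\to\gamma$, every coordinatewise limit point of the ladders $P_{\gamma_n}$ is a $\gamma$-ladder. It solves~\eqref{eq:system} by Lemma~\ref{lem:est}, so it equals $P_\gamma$. With the uniform tail bounds~\eqref{eq:sizes}, this shows that $\EE(\gamma)$ is continuous. It is positive and tends to zero. Thus every $\EE<\EE(\gamma_0)$ equals $\EE(\gamma)$ for some $\gamma$, and $\gamma\to\infty$ as $\EE\to0^+$.

By~\eqref{eq:lagr}, $\gamma$ is a supergradient of the concave function $\CC$ at $\EE(\gamma)$. Let $\gamma'$ be any supergradient at $\EE(\gamma)<\EE(\gamma_0)$. Then $\gamma'\ge\gamma_0$, and $P_\gamma$ maximizes $\II(P')-\gamma'\EE'$. Hence $P_{\gamma'}=P_\gamma$ and $\gamma'=a_1=\gamma$. So $\CC$ is differentiable there, with derivative $\gamma$. \qed

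\section{Proof of Lemma~\ref{lem:lip}}
\label{app:lip}

Regard the $q_j$ of Appendix~\ref{app:est} as functions of $Z=Y-m_k$. By~\eqref{eq:post},
\[
q_{k+n}=\frac{\exp\bigl(\sum_{i=k+1}^{k+n}s_i(Z+m_k-t_i)\bigr)}{1+e^{s_k(z_k-Z)}},\qquad
q_{k-1-n}=\frac{\exp\bigl(-\sum_{i=k-n}^{k-1}s_i(Z+m_k-t_i)\bigr)}{1+e^{s_k(Z-z_k)}},
\]
where $n\ge1$, and $n\le k-1$ in the second formula. Let $q_j^*$ denote these expressions with $s_i=2\gamma$, $z_i=0$, and $m_k-t_i=2\gamma(k-i)$, now for all $n\ge1$. Put $\rho^*=\log(1+\sum_jq_j^*)$, which does not depend on $k$. The reflection $Z\mapsto-Z$ exchanges $q^*_{k+n}$ and $q^*_{k-1-n}$. So $\rho^*$ is even and $\E[Z\rho^*]=0$. We take $\bar\rho=\E\rho^*$. By~\eqref{eq:exact}, it suffices to prove
\begin{equation}\label{eq:rho}
\E\bigl[(1+|Z|)\,|\rho_k-\rho^*|\bigr]\le\xi_k .
\end{equation}

First delete from $\rho^*$ the terms $q^*_{k-1-n}$ with $n\ge k$. They obey~\eqref{eq:qG}, since they occur in the equally spaced ladder at a larger index. Their total contribution to~\eqref{eq:rho} is at most $e^{-\gamma^2k}$.

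Next move the coordinates linearly from $(2\gamma,0)$ to $(s_i,z_i)$, and let $\partial$ denote the derivative along this segment. Every point of the segment satisfies~\eqref{eq:box}. The two terms at distance $n$ involve only coordinates with $|i-k|\le n$, and the formulas above give
\[
|\partial\log q_j|=O\bigl(n^2(\gamma+|Z|)\bigr)\max_{i\ge1,\ |i-k|\le n}\Delta_i .
\]
The total change of $\rho_k$ is at most the integral of $\sum_jq_j|\partial\log q_j|$ along the segment. By~\eqref{eq:qG}, for large $\gamma$ the terms at distance $n$ contribute at most $e^{-\gamma^2n}\max_{|i-k|\le n}\Delta_i$ to~\eqref{eq:rho}. Summing over $n$ completes the proof. \qed

\section{Proof of Lemma~\ref{lem:gap}}
\label{app:gap}

Put $\eta=\sqrt{p_K/p_{K-1}}$. By~\eqref{eq:sizes}, $\eta$ tends to zero faster than every negative power of $\gamma m_K$. Also, $\Q(z_j)\ge1/(4\gamma)$ for $j\ge1$ in both channels.

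\medskip\noindent\emph{Upper bound on the loss.}
Delete the mass points $x_j$, $j\ge K$. Add the mass $\alpha=\sum_{j\ge K}p_jx_j/x_1$ at $x_1$, and adjust the mass at zero by $\alpha'=\sum_{j\ge K}p_j-\alpha$. The new law $P'$ has $K$ mass points, including zero, and mean $\EE$. Its output law is
\[
R'=R-S+\alpha W_{m_1}+\alpha'W_{m_0},\qquad S=\sum_{j\ge K}p_jW_{m_j}.
\]
By~\eqref{eq:loss}, its loss is $\DD(R'\|R)\le\int(R'-R)^2/R$. Since $\int W_{m_j}^2/R\le1/p_j$, the triangle inequality gives
\[
\sqrt{\DD(R'\|R)}\le\Bigl(\int\frac{S^2}R\Bigr)^{1/2}+\frac\alpha{\sqrt{p_1}}+\frac{|\alpha'|}{\sqrt{p_0}} .
\]
The last two terms are $O(m_K\eta\sqrt{p_K})=o(\sqrt{p_K/\gamma})$. Expanding $S^2$, we find
\[
\int\frac{S^2}R\le p_K\,\E_{m_K}\pi_K+2\sum_{j>K}p_j=p_K\,\E_{m_K}\pi_K+o(p_K/\gamma).
\]
For $y<t_K-\gamma^{-1/2}$, \eqref{eq:post} gives $\pi_K(y)\le e^{-\sqrt\gamma}$. Hence $\E_{m_K}\pi_K\le(1+o(1))\Q(z_K)$, where we use~\eqref{eq:BE} in the Poisson case. The loss is therefore at most $(1+o(1))p_K\Q(z_K)$.

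\medskip\noindent\emph{Lower bound on the loss.}
Let $P'$ be admissible with at most $K$ mass points, viewed as a law of $m$. We may assume that its loss is at most $p_K$. Relative entropy dominates $\int(\sqrt{R'}-\sqrt R)^2$. So by~\eqref{eq:loss}, every output set $A$ satisfies
\begin{equation}\label{eq:hell}
\bigl(\sqrt{R'(A)}-\sqrt{R(A)}\bigr)^2\le\CC(\EE)-\II(P')\le p_K .
\end{equation}
Define the disjoint cells $J_i=\{m\ge m_0:|m-m_i|\le c_0\sigma_i\sqrt\eta\}$, $i\ge0$. By Lemma~\ref{lem:opt}, $|u|>\eta$ outside the cells. By~\eqref{eq:loss}, $P'$ has mass at most $p_K/\eta=\eta p_{K-1}$ there. We will show that each of $J_0,\dots,J_{K-1}$ contains a mass point of $P'$.

Consider the output sets
\[
A_0=\{y:|y-m_0|\le\sigma_0\sqrt\gamma\},\qquad A_j=[t_j+\gamma^{-1/2},\ m_j+\sigma_j\sqrt\gamma]\quad(1\le j\le K),
\]
and put $\omega_j=W_{m_j}(A_j)$. Then $\omega_0\to1$ by Chebyshev's inequality. For $j\ge1$ we have $\omega_j\doteq\Q(z_j)$, again using~\eqref{eq:BE} in the Poisson case. On $A_j$, \eqref{eq:post} gives $1-\pi_j=O(e^{-\sqrt\gamma})$. Hence
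\begin{equation}\label{eq:leak}
R(A_j)\doteq p_j\omega_j,\qquad\sum_{i\ne j}p_iW_{m_i}(A_j)=o(p_j\omega_j).
\end{equation}
For $i,j\le K$, $m\in J_i$, and $y\in A_j$, \eqref{eq:llr} gives
\begin{equation}\label{eq:close}
W_m(y)/W_{m_i}(y)=\exp\bigl(O(m_K\sqrt\eta)\bigr)=1+o(1).
\end{equation}

For $j<K$ we have $p_K=o(p_j\omega_j)$. So~\eqref{eq:hell} and~\eqref{eq:leak} imply
\begin{equation}\label{eq:match}
R'(A_j)\doteq p_j\omega_j\qquad(j<K).
\end{equation}
By~\eqref{eq:close}, it follows that $P'(J_j)\le(1+o(1))p_j$ for $j<K$.

To bound the mass of the higher cells, take $A=[t_K,\infty)$. By~\eqref{eq:third}, $R(A)\le3\sum_{j\ge K}p_j\le4p_K$, so $R'(A)\le9p_K$ by~\eqref{eq:hell}. The probability $W_m(A)$ increases with $m$, and on $J_K$ it is at least $(1-o(1))\omega_K$. Thus $P'(\bigcup_{i\ge K}J_i)=O(\gamma p_K)$.

Suppose that $P'(J_j)=0$ for some $j<K$. These bounds, with~\eqref{eq:leak} and~\eqref{eq:close}, give
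\[
R'(A_j)\le2\sum_{i<K,\ i\ne j}p_iW_{m_i}(A_j)+O(\gamma p_K)+\eta p_{K-1}=o(p_j\omega_j),
\]
which contradicts~\eqref{eq:match}. So each of $J_0,\dots,J_{K-1}$ contains a mass point, and $P'$ has no others. Consequently,
\[
R'(A_K)\le2\sum_{i<K}p_iW_{m_i}(A_K)=o(p_K\omega_K).
\]
Taking $A=A_K$ in~\eqref{eq:hell} shows that the loss is at least $(1-o(1))p_K\Q(z_K)$, uniformly in $P'$. \qed

\begin{thebibliography}{99}

\bibitem{KB} J.~M. Kahn and J.~R. Barry, ``Wireless infrared communications,'' \emph{Proc. IEEE}, vol.~85, no.~2, 1997.

\bibitem{LMW} A.~Lapidoth, S.~M. Moser, and M.~A. Wigger, ``On the capacity of free-space optical intensity channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~10, 2009.

\bibitem{LM} A.~Lapidoth and S.~M. Moser, ``On the capacity of the discrete-time Poisson channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~1, 2009.

\bibitem{FH} A.~A. Farid and S.~Hranilovic, ``Capacity bounds for wireless optical intensity channels with Gaussian noise,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~12, 2010.

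\bibitem{LSVW} A.~Lapidoth, J.~H. Shapiro, V.~Venkatesan, and L.~Wang, ``The discrete-time Poisson channel at low input powers,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~6, 2011.

\bibitem{WW} L.~Wang and G.~W. Wornell, ``A refined analysis of the Poisson channel in the high-photon-efficiency regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~7, 2014.

\bibitem{Li} L.~Li, ``On the low-SNR asymptotic capacity of two types of optical wireless channels under average-intensity constraints,'' arXiv:2310.15756, 2023.

\bibitem{Yang} S.~Yang, L.~Xia, L.~Li, \emph{et al.}, ``A geometric characterization of MIMO optical wireless channel capacity under a total average-power constraint,'' arXiv:2606.29332, 2026.

\bibitem{Smith} J.~G. Smith, ``The information capacity of amplitude- and variance-constrained scalar Gaussian channels,'' \emph{Inf. Control}, vol.~18, no.~3, 1971.

\bibitem{Shamai} S.~Shamai (Shitz), ``Capacity of a pulse amplitude modulated direct detection photon channel,'' \emph{IEE Proc. I}, vol.~137, no.~6, 1990.

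\bibitem{LiHeat} L.~Li, ``Support asymptotics of the capacity-achieving input distribution for the Gaussian channel with peak and average power constraints via heat flow,'' arXiv:2612.25946, 2026.

\bibitem{Fan} L.~Fan, J.~Zou, J.~Gao, J.~Chen, and J.~Wang, ``Capacity, optimal inputs, and support transitions for the peak-constrained discrete-time Poisson channel,'' arXiv:2612.15358, 2026.

\bibitem{CHC} J.~Cao, S.~Hranilovic, and J.~Chen, ``Capacity-achieving distributions for the discrete-time Poisson channel---Part I: General properties and numerical techniques,'' \emph{IEEE Trans. Commun.}, vol.~62, no.~1, 2014.

\bibitem{CR} M.~Cheraghchi and J.~Ribeiro, ``Structural results and improved upper bounds on the capacity of the discrete-time Poisson channel,'' arXiv:1801.02745, 2018.

\bibitem{FA} J.~Fahs and I.~Abou-Faycal, ``On properties of the support of capacity-achieving distributions for additive noise channel models with input cost constraints,'' arXiv:1602.00878, 2016.

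\bibitem{Topsoe} F.~Tops{\o}e, ``An information theoretical identity and a problem involving capacity,'' \emph{Studia Sci. Math. Hungar.}, vol.~2, 1967.

\bibitem{Petrov} V.~V. Petrov, \emph{Sums of Independent Random Variables}. Springer, 1975.

\bibitem{Robbins} H.~Robbins, ``An empirical Bayes approach to statistics,'' in \emph{Proc. Third Berkeley Symp. Math. Statist. Probab.}, vol.~1, 1956.

\end{thebibliography}

\end{document}
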